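# Isolated singularities of the Chandrasekhar-Hamilton-Jacobi equation: classification and anisotropic blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of $-\Delta u+m|\nabla u|^q-e^u=0$ in a punctured ball of $\mathbb R^N$, $N\ge2$, $m>0$, assuming neither symmetry nor a sign. For $1<q<2$ we find the exact leading term of every singular solution with $|x|^2e^u$ bounded, and we show that for $N\ge12$ this bound can fail by an arbitrarily large power. For $q>2$ we classify all isolated singularities, with no growth condition. A non-removable one is either a radial Hölder cusp, or $e^{-u/q}$ is asymptotic to a multiple of the support function of a compact subset of the sphere. The subsets which occur are dense among the admissible ones. This settles two questions of Bidaut-Véron and Véron and corrects some of their statements for $q>2$.

## 1 Introduction

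This article concerns the behaviour at the origin of $C^2$ solutions of
$$-\Delta u+m|\nabla u|^q-e^u=0\quad\text{in }B_\varrho^*:=B_\varrho\setminus\{0\}\subset\mathbb R^N,\tag{1.1}$$
where $N\ge2$, $m>0$, $q>1$ and $q\neq2$. We call the singularity *removable* if $u$ extends to a $C^2$ solution in $B_\varrho$.

Discarding one term of (1.1) leads to three model equations. The *viscous Hamilton-Jacobi equation*
$$-\Delta u+m|\nabla u|^q=0\tag{1.2}$$
has natural homogeneity $-\beta$, where $\beta=\frac{2-q}{q-1}$; see [1, 12]. The *eikonal equation* $m|\nabla u|^q=e^u$ becomes $|\nabla v|=1$ in the unknown
$$v=qm^{1/q}e^{-u/q}.\tag{1.3}$$
The *Emden-Chandrasekhar equation* $-\Delta u=e^u$ has the separable solutions $-2\ln r+\omega(\sigma)$, where
$$\Delta_{S^{N-1}}\omega+e^\omega=2(N-2).\tag{1.4}$$
For $N=3$ its singularities were described in [3] under the condition
$$\limsup_{x\to0}|x|^2e^{u(x)}<\infty.\tag{1.5}$$

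Bidaut-Véron and Véron classified and constructed the radial singular solutions of (1.1) in [5], and studied general solutions in [4]. The equation with $m<0$ is treated in [2]. For $1<q<2$ and $N\ge3$, the main result [4, Theorem 1.6] describes the solutions satisfying (1.5). When $q\ge\frac N{N-1}$, its Hamilton-Jacobi alternative assumes that $u$ is bounded from above, and gives only two-sided estimates unless $u$ is radial. Our first theorem removes both restrictions and includes $N=2$.

**Theorem 1.1.** *Let $1<q<2$ and let $u$ be a solution of (1.1) satisfying (1.5). If the singularity is not removable, one of the following holds.*

*(i) $N\ge3$ and $u(r\sigma)+2\ln r\to\omega(\sigma)$ uniformly as $r\to0$, where $\omega$ solves (1.4).*

*(ii) $N\ge3$ and $u(x)=-(1+o(1))\Phi(|x|)$ as $x\to0$, where*
$$\Phi(r)=\begin{cases}\gamma r^{2-N}\ \text{ for some }\gamma>0&\text{if }q<\frac N{N-1},\\[1mm] \frac1{N-2}\left(\frac{N-1}m\right)^{N-1}r^{2-N}|\ln r|^{1-N}&\text{if }q=\frac N{N-1},\\[1mm] \frac1\beta\left(\frac{N-2-\beta}m\right)^{\frac1{q-1}}r^{-\beta}&\text{if }q>\frac N{N-1}.\end{cases}$$

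*(iii) $N=2$ and $u+\gamma\ln|x|$ extends continuously to $0$, for some nonzero $\gamma<2$.*

Condition (1.5) is automatic for radial solutions. In general it cannot be dropped, even for positive solutions. We write $f\asymp g$ when $f/g$ stays between two positive constants.

**Theorem 1.2.** *Let $1<q<2$ and $N\ge12$, and write $x=(\xi,y)\in\mathbb R^{11}\times\mathbb R^{N-11}$. For every even integer $\ell\ge4$, equation (1.1) has a positive solution in some punctured ball such that*
$$e^{u(x)}\asymp\big(|\xi|+|y|^{\ell/3}\big)^{-2}.$$
*The same is true for $m=0$.*

Thus no estimate $e^u\le C(u)|x|^{-p}$, whatever $p$, holds for all solutions. The proof adapts Székelyhidi's construction [15] of minimal hypersurfaces with cylindrical tangent cones.

For $q>2$ no growth condition is needed. For a compact set $A\subset S^{N-1}$ let
$$h_A(x)=\max_{a\in A}a\cdot x.$$
We call $A$ *admissible* if $h_A\ge0$, that is, if its convex hull contains $0$.

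**Theorem 1.3.** *Let $q>2$ and let $u$ be any solution of (1.1). Exactly one of the following holds.*

*(i) The singularity is removable.*

*(ii) The function $u$ extends continuously to $0$, and*
$$u(x)=u(0)+(c_*+o(1))|x|^\alpha,\qquad \alpha=\frac{q-2}{q-1},\quad c_*=\frac1\alpha\Big(\frac{N-2+\alpha}m\Big)^{\frac1{q-1}}.$$

*(iii) There is an admissible set $A$ such that*
$$qm^{1/q}e^{-u(x)/q}=h_A(x)+o(|x|)\quad\text{as }x\to0.\tag{1.6}$$
*In particular $\liminf_{x\to0}|x|^qe^{u(x)}=mq^q$.*

Alternative (ii) proves the conjecture stated after [4, Proposition 5.1]. The theorem also shows that $\limsup|x|^qe^u>0$ implies $\liminf|x|^qe^u>0$, which is the dichotomy asked for at the end of [4, Section 5]. Radial solutions of types (ii) and (iii) exist by [5, Theorems D and E], the latter with $A=S^{N-1}$. The next result shows that the list of profiles in (iii) is sharp up to closure.

**Theorem 1.4.** *Let $q>2$.*

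*(i) For every admissible $A_0$ and every $\varepsilon>0$, there is a solution of (1.1) in some punctured ball with $e^u\asymp|x|^{-q}$ whose set $A$ is within Hausdorff distance $\varepsilon$ of $A_0$.*

*(ii) Let $1\le k\le N-1$ and $x=(\xi,y)\in\mathbb R^k\times\mathbb R^{N-k}$. There is a solution of (1.1) in some punctured ball such that $h_A(x)=|\xi|$ and*
$$e^{u(x)}\asymp\big(|\xi|+|y|^2\big)^{-q}.$$

These examples disagree with some statements of [4], for the following reasons.

- Part (ii) contradicts the estimate $e^u\le C(u)|x|^{-q}$ of [4, Theorem 1.4], and also [4, Theorem 1.7(ii)]. The proof of that estimate asserts that $m|\nabla W|^q-W^{q+1}=0$ has no positive bounded entire viscosity solution. However, $W=mq^q(1+|x|)^{-q}$ is one.
- Part (i) contradicts the radial expansion of [4, Theorem 5.2], even when $e^u\asymp|x|^{-q}$. The proof of that expansion applies the rigidity theorem of [6] to a viscosity solution of the eikonal equation. That theorem concerns differentiable solutions, and it does not exclude the functions $h_A$.

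The only result of [4] used below is its Proposition 4.4, which depends on neither argument.

The main ingredient of Theorem 1.3 is that $v$ is convex at scale $r$ up to an error $O(r^{1+\gamma})$, with $\gamma>0$. These errors are summable over dyadic scales, which makes the blow-up unique.

Two questions remain open. We do not know whether (1.5) can fail when $1<q<2$ and $N\le11$, and we do not determine exactly which admissible sets occur.

Throughout, $\bar f(r)$ is the mean of $f$ on $\partial B_r$, and we decrease $\varrho\le1$ whenever convenient. Standard elliptic theory is used as in [8]; in particular, solutions are $C^3$.

## 2 A priori estimates

We use Bernstein's method, as in [12] and [4, Theorem 1.1]. Part (ii) below is contained in [4]. The new point in (i) is that only the value of $u$ at the centre of the ball appears.

**Lemma 2.1.** *Let $u$ solve the equation in (1.1) near $\overline{B_d(x)}$, with $d\le1$.*

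*(i) If $q>2$, then $|\nabla u(x)|\le C\big(d^{-\frac1{q-1}}+e^{u(x)/q}\big)$, with $C=C(N,q,m)$.*

*(ii) If $1<q<2$ and $e^u\le Kd^{-2}$ in $B_d(x)$, then $|\nabla u(x)|\le Cd^{-\frac1{q-1}}$, with $C=C(N,q,m,K)$.*

*Proof.* Let $z=|\nabla u|^2$ and $\mathcal L=-\Delta+mq|\nabla u|^{q-2}\nabla u\cdot\nabla$. Then
$$\mathcal Lu=e^u+(q-1)m|\nabla u|^q\ge0,\qquad \mathcal Lz=2e^uz-2|D^2u|^2.$$
Put $w=z-(2e^u/m)^{2/q}$ in case (i), and $w=z$ in case (ii).

Consider a point where $w\ge C_0d^{-2/(q-1)}$, with $C_0$ large. There $mz^{q/2}\ge2e^u$, so $|D^2u|^2\ge(\Delta u)^2/N\ge m^2z^q/4N$. The positive terms in $\mathcal Lw$ are at most $mz^{1+q/2}+z^2$ in case (i), and at most $2KC_0^{1-q}z^q$ in case (ii). Hence $\mathcal Lw\le-cz^q$ at such a point.

The function $\zeta(y)=\big(d/(d^2-|y-x|^2)\big)^{2/(q-1)}$ satisfies $|\nabla\zeta|\le C\zeta^{(q+1)/2}$ and $|\Delta\zeta|\le C\zeta^q$. Let $C_1\ge C_0$. At a positive maximum of $w-C_1\zeta$ we would have $\zeta\le z/C_1$ and
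$$0\le\mathcal L(w-C_1\zeta)\le z^q\big(-c+CC_1^{1-q}+CC_1^{(1-q)/2}\big).$$
This is false for large $C_1$. So $w(x)\le C_1d^{-2/(q-1)}$. $\square$

**Lemma 2.2.** *Let $u$ be a bounded solution of (1.1). Suppose that $|\nabla u|\le C|x|^{-\gamma_0}$ for some $\gamma_0\in(0,1)$, and that $|x||\nabla u|^{q-1}\to0$ as $x\to0$. Then the singularity is removable.*

*Proof.* Fix $0<\gamma<\min\{\gamma_0,1/q\}$. For $\tau>0$ set
$$w_\tau=|x|^{-\gamma}+\tau|x|^{-\gamma_0},\qquad S_\tau=\sup_{B_r^*}\frac{|\nabla u|}{w_\tau}<\infty,\qquad \epsilon(r)=\sup_{B_r^*}|x||\nabla u|^{q-1}.$$
Since $|\Delta u|\le C|x|^{-1-\gamma_0}$, the function $u$ differs in $B_r$ from the Newtonian potential of $e^u-m|\nabla u|^q$ by a bounded harmonic function. For $0<\mu<1$ we have $\int_{\mathbb R^N}|x-y|^{1-N}|y|^{-1-\mu}dy=C_\mu|x|^{-\mu}$. Therefore
$$|\nabla u|\le C_r+C\epsilon(r)S_\tau w_\tau\quad\text{in }B_r^*,$$
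where $C$ is independent of $r$ and $\tau$, and $C_r$ is independent of $\tau$.

For small $r$ this gives $S_\tau\le2C_r$. Letting $\tau\to0$, we get $|\nabla u|\le C|x|^{-\gamma}$. Thus $\Delta u\in L^p$ for some $p>N$, and elliptic regularity concludes the proof. $\square$

## 3 Isolated singularities in the case $1<q<2$

### 3.1 Proof of Theorem 1.1

*Step 1: Harnack inequality.* By Lemma 2.1(ii), $|\nabla u|^{q-1}\le C/|x|$. Choose $K$ such that $V=K-2\ln|x|-u\ge1$. Then
$$\Delta V=e^u-m|\nabla u|^q-2(N-2)|x|^{-2},$$
so $|\Delta V|\le C(|x|^{-1}|\nabla V|+|x|^{-2}V)$. The Harnack inequality and interior estimates on annuli give
$$V(x)+|x||\nabla V(x)|\le CV(y)\quad\text{if }\tfrac12|y|\le|x|\le2|y|.\tag{3.1}$$
If $u$ is bounded from above, the same argument applies to $U=1+\sup u-u$.

If $u$ is bounded, we obtain $|\nabla u|\le C/|x|$ and $|\Delta u|\le C|x|^{-q}$. The Newtonian potential then gives $|\nabla u|\le C|x|^{1-q}$, and the singularity is removable by Lemma 2.2.

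*Step 2: the case $N=2$.* With $t=-\ln r$ we have $\bar V_{tt}=r^2\overline{e^u}-mr^2\overline{|\nabla u|^q}\le C$. So $\bar V\le Ct^2$, and $|\nabla u|\le Ct^2/r$ by (3.1). It follows that $\bar V_{tt}\ge r^2\overline{e^u}-Ce^{-ct}$ for some $c>0$. Hence $\bar V_t$ has a limit in $[0,\infty]$.

If this limit were $0$, then $\bar V_t\le Ce^{-ct}$ and $V$ would be bounded. Then $r^2e^u$ would be bounded away from $0$, forcing $\bar V_t\to\infty$. So the limit is positive, and $V\ge ct$ with a new $c>0$.

Now $\Delta u$ agrees in $B_\varrho^*$ with an $L^p$ function, for some $p>1$. Also $|u|\le Ct^2$. Hence $u+\gamma\ln|x|$ extends continuously for some $\gamma$, and $\gamma<2$ because $V\ge ct$. If $\gamma=0$, Step 1 applies.

From now on $N\ge3$.

*Step 3: either (i) holds or $u$ is bounded from above.* If $V$ is bounded, we use [4, Proposition 4.4], which rests on the convergence theorems of [9, 14]. It states that (i) holds whenever $N\ge3$, $1<q<2$ and $|x|^2e^u\asymp1$ near $0$.

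Suppose that $V$ is unbounded. The flux $J=-r^{N-1}\bar V'$ satisfies
$$J'=r^{N-3}\big(2(N-2)-r^2\overline{e^u}+mr^2\overline{|\nabla u|^q}\big)\ge-Cr^{N-3}.$$
So $J$ has a limit at $0$, which is nonnegative because $V\ge1$. Hence $J\ge-C_1r^{N-2}$, that is, $r\bar V'\le C_1$. By (3.1) there is $M$ such that $J'\ge(N-2)r^{N-3}$ wherever $\bar V\ge M$.

Fix $T$ with $(1+C_1)e^{-(N-2)T}\le\frac12$. If $\bar V(r)\ge M+C_1T$, then $\bar V\ge M$ on $[e^{-T}r,r]$, and
$$J(r)\ge J(e^{-T}r)+r^{N-2}\big(1-e^{-(N-2)T}\big)\ge\tfrac12r^{N-2}.$$
Thus $-r\bar V'\ge\frac12$ wherever $\bar V\ge M+C_1T$. By (3.1), $\bar V$ exceeds this level at some $r_1$. Consequently $\bar V(r)\ge\frac12\ln(r_1/r)$ for $r<r_1$.

By (3.1) again, $e^u\le C|x|^{c-2}$ for some $c>0$. For large $C'$ the function $u+C'|x|^c$ is subharmonic in $B_\varrho^*$. Its positive part is $o(|x|^{2-N})$, so it is bounded from above.

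*Step 4: a lower bound.* It remains to treat the case where $U=1+\sup u-u$ is unbounded. It solves $-\Delta U=m|\nabla U|^q-e^u$, with $e^u$ bounded. We claim that
$$U\ge c_\theta|x|^{-\theta}\quad\text{whenever }0<\theta<N-2\text{ and }\theta\le\beta.\tag{3.2}$$
We argue as in [4, Lemma 4.6]. For small $\epsilon>0$, the function $\psi=\epsilon|x|^{-\theta}$ satisfies $-\Delta\psi>m|\nabla\psi|^q$ in $B_1^*$. If (3.2) fails, the Harnack inequality gives $U\le\psi$ on a sequence of spheres shrinking to $0$. Comparison yields $U\le\max_{\partial B_\varrho}U+\psi$. Letting $\epsilon\to0$ shows that $U$ is bounded, a contradiction.

In the last two steps we put $b=(N-1)(q-1)$.

*Step 5: the case $q>\frac N{N-1}$.* Here $b>1$ and $\beta<N-2$. By (3.2) and the gradient estimate, $U\asymp|x|^{-\beta}$. Any limit $W$ of $r^\beta U(rx)$ as $r\to0$ satisfies $-\Delta W=m|\nabla W|^q$ and $W\asymp|x|^{-\beta}$ in $\mathbb R^N\setminus\{0\}$.

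Take a hyperplane not containing $0$, and let $x^*$ denote the reflection of $x$ in it. In the half-space containing $0$, the function $W(x)-W(x^*)$ solves a linear equation without zero-order term. It vanishes on the hyperplane, tends to $0$ at infinity, and tends to $+\infty$ at $0$. So it is nonnegative. Letting the hyperplane approach $0$, in every direction, we see that $W$ is radial and nonincreasing.

Integrating the radial equation gives
$$|W'|^{1-q}=\frac m{N-2-\beta}\,r+Br^b,\qquad B\ge0.$$
If $B>0$, then $W=O(r^{2-N})$ at infinity, which is excluded. Hence $W=\Phi$, and (ii) follows.

*Step 6: the case $q\le\frac N{N-1}$.* Here $b\le1$ and $\beta\ge N-2$. Now let $J=-r^{N-1}\bar U'$. By Jensen's inequality,
$$J'\ge mr^{-b}|J|^q-Cr^{N-1}.$$
So $J(0^+)\in[0,\infty)$ exists, and it is $0$ if $b=1$. Since $r^{N-2}\bar U\to J(0^+)/(N-2)$, we get $r^\beta\bar U(r)\to0$ in both cases.

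The functions $U_r(x)=U(rx)/\bar U(r)$ are locally bounded in $C^1(\mathbb R^N\setminus\{0\})$ and satisfy
$$-\Delta U_r=m\big(r^\beta\bar U(r)\big)^{q-1}|\nabla U_r|^q+O(r^2).$$
Their limits in $C^1_{loc}$ are positive and harmonic, hence of the form $a+(1-a)|x|^{2-N}$ with $0\le a\le1$.

Moreover $p=-r\bar U'/\bar U$, as a function of $t=-\ln r$, satisfies $p_t=p(N-2-p)+o(1)$. So for large $t$ it cannot cross a given level in $(0,N-2)$ downwards. By (3.2), $\limsup p\ge N-2$. Therefore $\liminf p\ge N-2$, which forces $a=0$.

It follows that $U\sim r^{2-N}J/(N-2)$ and $|\nabla U|\sim|\bar U'|\to\infty$, uniformly on spheres. Hence
$$(J^{1-q})'=-(q-1)(m+o(1))r^{-b}.$$
If $b<1$, this gives $J(0^+)>0$. If $b=1$, it gives $J\sim\big(\frac{N-1}m\big)^{N-1}|\ln r|^{1-N}$. In both cases (ii) holds. $\square$

### 3.2 Proof of Theorem 1.2

Put
$$s=|\xi|,\quad r=|x|,\quad n=N-11,\quad\lambda=\ell/3,\quad d=s+r^\lambda,\quad\nu=\min\{\tfrac13,2-q\}.$$
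All functions below are radial in $\xi$. Constants do not depend on the small radius $\varrho$.

*Step 1: radial profiles in $\mathbb R^{11}$.* The equation $-\Delta Q=e^Q$ has the singular solution $Q_*=\ln(18/s^2)$. We recall the behaviour of a smooth radial solution $Q$; see [10]. In the variable $t=\ln s$, the difference $Z=Q-Q_*$ solves
$$(\partial_t+3)(\partial_t+6)Z=-18(e^Z-1-Z)\le0.$$
The energy $\frac12Z_t^2+18(e^Z-Z)$ decreases, so $(Z,Z_t)\to0$. Linearization gives $Z=-c_0s^{-3}+O(s^{-4})$ at infinity.

The function $e^{3t}(Z_t+6Z)$ decreases from $0$ to $-3c_0$. Hence $c_0>0$ and $Z<0$. We rescale so that $c_0=1$. Then $\tilde Z=Z+s^{-3}$ and its first two $t$-derivatives are $O(s^{-4})$ at infinity.

We also need a radial solution $U_*=Q_*+\psi$ of (1.1) in a punctured ball of $\mathbb R^{11}$; compare [5]. The equation for $\psi$ is
$$(\partial_t+3)(\partial_t+6)\psi=me^{(2-q)t}|2-\psi_t|^q-18(e^\psi-1-\psi).$$
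Integrate from $-\infty$ against the kernel $\frac13(e^{-3t}-e^{-6t})$. The contraction principle then gives a solution with $|\psi|+|\psi_t|+|\psi_{tt}|\le Cs^{2-q}$.

*Step 2: an approximate solution.* Let $\Delta'$ be the Laplacian of $\mathbb R^5\times\mathbb R^n$, acting on functions of $(s,y)$. A direct computation gives
$$(\Delta+18s^{-2})(s^{-3}\varphi)=s^{-3}\Delta'\varphi\quad\text{for }s>0.\tag{3.3}$$
There is a polynomial $P=\sum_{j=0}^{\ell/2}p_js^{2j}|y|^{\ell-2j}$ with $p_0=1$ and $\Delta'P=0$, its coefficients being determined recursively.

Fix $\sigma>0$ such that $P\asymp r^\ell$ on the cone $\{s\le2\sigma r\}$. On this cone put $\delta=P^{1/3}\asymp r^\lambda$. Then
$$|\nabla\delta|\le C\delta/r,\qquad|D^2\delta|\le C\delta/r^2,\qquad|\partial_s\delta|\le C\delta s/r^2.$$
Let $\chi$ be a cut-off function of $s/r$, equal to $1$ for $s\le\sigma r$ and to $0$ for $s\ge2\sigma r$. Let $\zeta$ be a cut-off function of $s/r^\lambda$, equal to $0$ for $s\le r^\lambda$ and to $1$ for $s\ge2r^\lambda$. Define
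$$\Theta=\chi Z(s/\delta)-(1-\chi)Ps^{-3},\qquad u_0=Q_*+\Theta+\zeta\psi.$$
Near the axis $s=0$ we have $u_0=Q(s/\delta)-2\ln\delta$, so $u_0$ is $C^2$ away from the origin. For $s\ge r^\lambda$ we have $|\Theta|+s|\nabla\Theta|\le C(r^\lambda/s)^3$.

With $\mathcal V=e^{u_0}$, and since $Z<0$, it follows that
$$\mathcal V\asymp d^{-2},\qquad|\nabla u_0|\le C/d,\qquad s^2\mathcal V\le18+o(1)\ \text{ as }r\to0,\tag{3.4}$$
$$|s^2\mathcal V-18|\le C\big((r^\lambda/s)^3+s^{2-q}\big)\quad\text{for }s\ge r^\lambda.\tag{3.5}$$

We claim that the error $E=\Delta u_0+e^{u_0}-m|\nabla u_0|^q$ satisfies
$$|E|\le Cr^{\ell+\nu}d^{-5}.\tag{3.6}$$
First consider $E_0=\Delta(Q_*+\Theta)+e^{Q_*+\Theta}$. For $s\le\sigma r$ we have $Q_*+\Theta=F(s,\delta)$, where $F=Q(s/\delta)-2\ln\delta$. Thus
$$E_0=F_\delta\Delta\delta+F_{\delta\delta}|\nabla\delta|^2+2F_{s\delta}\,\partial_s\delta.$$
This is $O(r^{-2})$ if $s\le2r^\lambda$. Otherwise write $F=Q_*-\delta^3s^{-3}+\tilde Z(s/\delta)$. The first term does not depend on $\delta$. The second contributes $-(\Delta+18s^{-2})(Ps^{-3})$, which vanishes by (3.3). The third contributes $O(r^{-2}(\delta/s)^4)$.

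For $s\ge\sigma r$ we have, again by (3.3),
$$E_0=(\Delta+18s^{-2})\big(\chi\tilde Z(s/\delta)\big)+18s^{-2}(e^\Theta-1-\Theta).$$
So in all regions
$$|E_0|\le Cr^{-2}(r^\lambda/d)^4\le Cr^{\ell+\lambda-1}d^{-5}.$$

Next, for $s\ge2r^\lambda$ the equation of $U_*$ gives
$$E-E_0=e^{Q_*}(e^\Theta-1)(e^\psi-1)+m\big(|\nabla U_*|^q-|\nabla u_0|^q\big)=O\big(d^{-q}(r^\lambda/d)^3\big).$$
For $s\le2r^\lambda$ every term of $E-E_0$ is $O(d^{-q})$, so the same bound holds. This proves (3.6).

*Step 3: the linear problem.* Put $\epsilon=\nu/\ell$ and
$$w=d^{-3-\epsilon}r^{\ell+\nu/2}\le r^{\nu/6}.$$
Let $X$ be the space of continuous functions on $\overline B_\varrho\setminus\{0\}$, radial in $\xi$, with finite norm $\|f\|=\sup d^2|f|/w$. We construct linear operators $G$ and $R$ such that
$$(\Delta+\mathcal V)Gf=f+Rf,\qquad|Gf|+d|\nabla Gf|\le C\|f\|w,\qquad\|R\|\to0\ \text{ as }\varrho\to0.\tag{3.7}$$

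By (3.4) we can fix $c>0$ such that $D=s^2+cr^{2\lambda}$ satisfies $D\mathcal V\le18+\epsilon$ near $0$. We have
$$\Delta D\ge22,\qquad|\nabla D|^2\le4D+CD^2/r^2,\qquad x\cdot\nabla D\ge0.$$
Hence $w_0=D^{-(3+\epsilon)/2}r^{\ell+\nu/2}\asymp w$ satisfies $\Delta w_0\le-(3+\epsilon)(6-\epsilon)w_0/D+\Lambda w_0/r^2$ for some constant $\Lambda$. Therefore
$$(\Delta+\mathcal V-\Lambda r^{-2})w_0\le-\epsilon w_0/D.$$

We solve $(\Delta+\mathcal V-\Lambda r^{-2})\phi_1=f$ in annuli exhausting $B_\varrho^*$, with zero boundary values and with $w_0$ as a barrier. The solutions converge, monotonically when $f$ has a sign, so the limit $\phi_1$ is linear in $f$. Elliptic estimates at scale $d$ give $|\phi_1|+d|\nabla\phi_1|\le C\|f\|w$.

Regard $g=-\Lambda s^3r^{-2}\phi_1$, extended by zero, as a function on $\mathbb R^5\times\mathbb R^n$. It satisfies $|g|\le C\|f\|s^{-\epsilon}r^{\ell-2+\nu/2}$. Let $\Gamma$ be the fundamental solution of $\Delta'$. Let $T_\ell(x,z)$ be the Taylor polynomial of degree $\ell$ of $x\mapsto\Gamma(x-z)$ at $0$, which is harmonic in $x$. Set
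$$\varphi(x)=\int\big(\Gamma(x-z)-T_\ell(x,z)\big)g(z)\,dz.$$
Split the integral at $|z|=2r$. Since $0<\nu/2-\epsilon<1$, both parts converge and
$$\Delta'\varphi=g,\qquad|\varphi|+r|\nabla\varphi|\le C\|f\|r^{\ell+\nu/2-\epsilon}.$$
Back in $\mathbb R^N$, the function $\phi_2=\zeta s^{-3}\varphi$ satisfies $|\phi_2|+d|\nabla\phi_2|\le C\|f\|(d/r)^\epsilon w$.

Put $Gf=\phi_1+\phi_2$. By (3.3),
$$Rf=(1-\zeta)\Lambda r^{-2}\phi_1+\big(2\nabla\zeta\cdot\nabla+\Delta\zeta\big)(s^{-3}\varphi)+(\mathcal V-18s^{-2})\phi_2.$$
The first two terms are supported where $d\asymp r^\lambda$. Their norms are at most $C\varrho^{2(\lambda-1)}\|f\|$ and $C\varrho^{\epsilon(\lambda-1)}\|f\|$ respectively. By (3.5), the third has norm at most $C(\varrho^{\epsilon(\lambda-1)}+\varrho^{2-q})\|f\|$. This proves (3.7).

*Step 4: end of the proof.* The function $u=u_0+\phi$, with $\phi=Gf$, solves (1.1) if
$$f=-E-Rf-\mathcal V(e^\phi-1-\phi)+m\big(|\nabla u_0+\nabla\phi|^q-|\nabla u_0|^q\big).$$
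By (3.6), $\|E\|\le C\varrho^{\nu/2}$. On the unit ball of $X$, the right-hand side has Lipschitz constant at most $\|R\|+C\varrho^{\nu/6}+C\varrho^{2-q}$. For small $\varrho$ it therefore has a fixed point.

The resulting $u$ belongs to $W^{2,p}_{loc}(B_\varrho^*)$ for all finite $p$, so it is a classical solution. Since $|\phi|\le Cr^{\nu/6}$, we have $e^u\asymp d^{-2}\asymp(|\xi|+|y|^{\ell/3})^{-2}$. $\square$

## 4 The case $q>2$

In the unknown (1.3), equation (1.1) reads
$$\kappa v^{q-2}\big(v\Delta v-|\nabla v|^2\big)+|\nabla v|^q=1,\qquad\kappa=q^{1-q}/m.\tag{4.1}$$
Replacing $v$ by $v(Rx)/R$ changes $\kappa$ into $\kappa R^{q-2}$. We shall also use the equation with a frozen coefficient $\tilde v$,
$$\kappa\tilde v^{q-2}\big(\tilde v\Delta v-|\nabla v|^2\big)+|\nabla v|^q=1.\tag{4.2}$$

### 4.1 Comparison with the eikonal equation

The first lemma is a version of the square-root rate for vanishing viscosity [7].

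**Lemma 4.1.** *Let $v$ and $\tilde v$ be $L$-Lipschitz on $\overline B_R$, with $0\le\tilde v\le2LR$. Suppose either that $v$ is a $C^2$ solution of (4.2) in $B_R$, or that it is one in $B_R^*$ and $v\ge v(0)$. Then*
$$\Big|v(x)-\max_{|y|=R}\big(v(y)-|x-y|\big)\Big|\le C\sqrt\kappa\,R^{q/2}\quad\text{in }\overline B_R,\qquad C=C(N,q,L).$$

*Proof.* By scaling, take $R=1$. We may assume that $\eta=\sqrt\kappa$ is small, since otherwise the Lipschitz bound suffices.

The equation has the form $|\nabla v|^q=1+O(\kappa)-\kappa\operatorname{div}(\tilde v^{q-1}\nabla v)$. The vector field is bounded and $N\ge2$, so this holds in distributions in all of $B_1$. Mollify at scale $\eta$. Jensen's inequality gives $|\nabla v_\eta|^q\le1+C\eta$ in $B_{1-\eta}$. Hence $v(x)\ge v(y)-|x-y|-C\eta$ for all $x,y\in\overline B_1$.

For the opposite bound, let $x\ne0$ and maximize
$$y\mapsto v(y)-(1-K\eta)\sqrt{|y-x|^2+\eta^2}$$
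over $\overline B_1$. At an interior maximum where the equation holds, $|\nabla v|\le1-K\eta$ and $\Delta v\le N/\eta$. This gives $1\le C\eta+1-K\eta$, which is false for $K>C$.

If $v\ge v(0)$, the maximum is not at $0$ either, because $|y-x|$ is not minimal there. So it is attained at some $|y|=1$, and $v(x)\le v(y)-|x-y|+C\eta$. The case $x=0$ follows by continuity. $\square$

**Lemma 4.2.** *Let $0\le\rho<R_0$. Assume that $v(0)=0$ and that the hypotheses of Lemma 4.1 hold for all positive $R\in[\rho,R_0]$. Put $\gamma=\frac{q-2}{q+2}$. There is $r_*=r_*(q,R_0)>0$ such that*
$$\frac{v(r'\sigma)}{r'}\le\frac{v(r\sigma)}r+Cr^\gamma\quad\text{for }\rho\le r'\le r\le r_*,\ r'>0,\ |\sigma|=1.\tag{4.3}$$
*The constant $C$ depends only on $N$, $q$, $L$ and an upper bound for $\kappa$.*

*Proof.* Take $R=r^{4/(q+2)}$, which lies in $[2r,R_0]$ for small $r$. For $|x|\le r$ and $|y|=R$,
$$|x-y|=R-x\cdot y/R+O(r^2/R).$$
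By Lemma 4.1, $v$ differs on $\overline B_r$ from the convex function $\max_{|y|=R}(v(y)-R+x\cdot y/R)$ by $O(r^2/R+R^{q/2})=O(r^{1+\gamma})$. Since $v(0)=0$, this gives (4.3) for $r/2\le r'\le r$. The general case follows by summing over dyadic scales. $\square$

### 4.2 Proof of Theorem 1.3

*Step 1: $v$ is continuous at the origin.* By Lemma 2.1(i),
$$|\nabla v|\le C\big(1+|x|^{-\frac1{q-1}}v\big).\tag{4.4}$$
The function $r^{-1/(q-1)}$ is integrable at $0$. So Gronwall's lemma along rays shows that $v$ is bounded. Then $|\nabla v|\le C|x|^{\alpha-1}$. Integrating along rays and great circles, we see that $v$ has a limit $v(0)\ge0$.

*Step 2: if $v(0)=0$, then (iii) holds.* Gronwall's lemma, now started from the origin, gives $v\le C|x|$. So $v$ is Lipschitz by (4.4), and Lemmas 4.1 and 4.2 apply with $\tilde v=v$ and $\rho=0$.

By (4.3), $v(r\sigma)/r$ converges as $r\to0$. Hence $v(rx)/r$ converges locally uniformly to a function $h\ge0$, homogeneous of degree one. Lemma 4.1 gives
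$$h(x)=\max_{|y|=R}\big(h(y)-|x-y|\big)\quad\text{for }|x|\le R.$$
Taking $x=0$ shows that $\max_{S^{N-1}}h=1$. Let $A=\{a\in S^{N-1}:h(a)=1\}$.

For $a\in A$ we have $h(x)\ge R-|x-Ra|$, which tends to $a\cdot x$ as $R\to\infty$. So $h\ge h_A$. Conversely, write $h(x)=Rh(a_R)-|x-Ra_R|$ with $|a_R|=1$. Then $h(a_R)\to1$, and $h(x)\le R-|x-Ra_R|\le a_R\cdot x$. A limit point of $a_R$ lies in $A$, so $h\le h_A$. This proves (1.6), and $A$ is admissible since $h\ge0$.

*Step 3: if $v(0)>0$, the blow-ups of $u$ are nonnegative.* Now $u$ is continuous at $0$ and $|\nabla u|\le C|x|^{\alpha-1}$. As $r\to0$, the functions $r^{-\alpha}(u(rx)-u(0))$ are precompact in $C^1_{loc}(\mathbb R^N\setminus\{0\})$. Each limit $U$, which we call a blow-up, solves (1.2) away from $0$ and satisfies
$$|U|+|x||\nabla U|\le C|x|^\alpha.\tag{4.5}$$

We compare $U$ with a regular solution, obtained by truncation as in [11]. By Schauder's theorem there is $W\in C^2(\overline B_1)$ with
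$$-\Delta W+m\min\{|\nabla W|,k\}^q=0\ \text{ in }B_1,\qquad W=U\ \text{ on }\partial B_1.$$
Then $-\Delta(U-W)\le C_k|\nabla(U-W)|$ in $B_1^*$. The function $\int_{|x|}^1s^{1-N}e^{C_ks}ds$ is a supersolution of this inequality, and it is infinite at $0$. Comparing with its small multiples gives $U\le W$.

Also, $W$ lies below the harmonic extension of its boundary values. Hence $|\nabla W|\le C_1$ on $\partial B_1$, where $C_1$ depends on the constant in (4.5) but not on $k$. The maximum principle for the derivatives of $W$ extends this bound to $B_1$. For $k>C_1$, therefore, $W$ solves (1.2).

The nonnegative function $W-U$ vanishes on $\partial B_1$ and solves a linear equation without zero-order term in $B_1^*$. So its maximum is attained at $0$. Thus
$$U(x)\ge W(x)-W(0)\ge-C_1|x|\quad\text{in }B_1.$$
The same argument applies to $R^{-\alpha}U(Rx)$, which also satisfies (4.5). It gives $U(x)\ge-C_1R^{\alpha-1}|x|$ in $B_R$. Letting $R\to\infty$, we obtain $U\ge0$.

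*Step 4: end of the proof.* If all blow-ups vanish, then $|x||\nabla u|^{q-1}\to0$, and (i) follows from Lemma 2.2.

Otherwise some blow-up is positive in $\mathbb R^N\setminus\{0\}$, by the strong maximum principle. Hence $u\ge u(0)+\epsilon|x|^\alpha$ on some small sphere, with $0<\epsilon<c_*$. For $c>0$,
$$-\Delta(c|x|^\alpha)+m\big|\nabla(c|x|^\alpha)\big|^q=mc\,\alpha^q\big(c^{q-1}-c_*^{q-1}\big)|x|^{\alpha-2}.\tag{4.6}$$
So $\epsilon|x|^\alpha$ is a strict subsolution of (1.2), while $u$ is a supersolution. By comparison, $u\ge u(0)+\epsilon|x|^\alpha$ inside that sphere.

Let $c_-$ and $c_+$ be the lower and upper limits of $(u(x)-u(0))/|x|^\alpha$ as $x\to0$. Then $0<c_-\le c_+<\infty$. Some blow-up is touched from below by $c_-|x|^\alpha$ at a point of the unit sphere, so (4.6) gives $c_-\ge c_*$. Likewise some blow-up is touched from above by $c_+|x|^\alpha$, so $c_+\le c_*$. This is (ii). $\square$

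### 4.3 Proof of Theorem 1.4

By scaling, it suffices to construct solutions of (4.1) for one small value of $\kappa$. Equation (4.2) is invariant under the addition of constants. This lets us prescribe the value of the solution at the future singular point within a fixed point argument.

**Lemma 4.3.** *Let $\Omega$ be a smooth bounded convex domain. Let $\mathcal G$ be a compact subset of $C^3(\overline\Omega)$ whose elements satisfy $|\nabla g|\le\frac12$. There is $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$, $g\in\mathcal G$, and $\tilde v$ is $3$-Lipschitz with $0<\tilde v\le4$ on $\overline\Omega$, then (4.2) has a unique solution $\phi\in C^2(\overline\Omega)$ equal to $g$ on $\partial\Omega$. It satisfies $\phi\le g$ and $|\nabla\phi|\le3$, and it depends continuously on $(\tilde v,g)$ in the uniform norms.*

*Proof.* First let $\tilde v$ be smooth. Let $P$ and $Q$ be the $C^1$ functions equal to $s^q$ and $s^2$ on $[0,3]$, and affine on $[3,\infty)$. Consider
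$$\Delta\phi=F(x,\nabla\phi):=\frac{1-P(|\nabla\phi|)}{\kappa\tilde v^{q-1}}+\frac{Q(|\nabla\phi|)}{\tilde v}.$$
The right-hand side is globally Lipschitz in the gradient and independent of $\phi$. So the Dirichlet problem is solvable, by the maximum principle and the Leray-Schauder theorem.

For small $\kappa$, the function $g$ is an upper barrier. If $n_0$ is the outer unit normal at $x_0\in\partial\Omega$, then $g+2n_0\cdot(x-x_0)$ is a lower barrier, since its gradient has length in $[\frac32,\frac52]$. Hence $\phi\le g$, and $|\nabla\phi|\le\frac52$ on $\partial\Omega$.

Suppose that $|\nabla\phi|$ has an interior maximum $s\ge3$. At that point Bochner's formula gives $F^2/N\le s|\nabla_xF|$. On the other hand, for small $\kappa$,
$$|F|\ge\frac{cs}{\kappa\tilde v^{q-1}},\qquad|\nabla_xF|\le\frac{Cs}{\kappa\tilde v^q}.$$
Together these imply $\kappa\tilde v^{q-2}\ge c'$, which is false for small $\kappa$. So $|\nabla\phi|\le3$ and $\phi$ solves (4.2).

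Lipschitz coefficients are obtained by approximation. Uniqueness follows from the maximum principle, and continuity from uniqueness and elliptic estimates. $\square$

*Proof of (i).* On the unit sphere,
$$h_A(\sigma)=1-\tfrac12\operatorname{dist}(\sigma,A)^2.$$
So it suffices to approximate $h_{A_0}$ uniformly there. Replacing $A_0$ by a fine finite net of a small neighbourhood of it, we may assume that $A_0=\{a_1,\dots,a_k\}$ and $h_{A_0}\ge c_0|x|$, with $c_0>0$.

*Step 1: a fixed point.* Let $\eta>0$ be small. Choose nonnegative $\chi_j\in C_c^\infty(B_\eta(a_j))$ with disjoint supports, $|\nabla\chi_j|\le\frac12$, and $\chi_j(a_j)=b>0$. For $\lambda$ in the standard simplex of $\mathbb R^k$, put $g_\lambda=\sum\lambda_j\chi_j$.

Choose $r_0\le r_*(q,1)$ with $r_0^\gamma\le\eta$ and $2r_0<b/k$. Then choose $\kappa\le\kappa_0$ with $\sqrt\kappa\le\eta r_0$. Let $0<\rho<r_0$. Below, $C$ is independent of $\eta$, $\kappa$ and $\rho$.

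Consider the $3$-Lipschitz functions $\tilde v$ on $\overline B_1$ with $\rho\le\tilde v\le\rho+3|x|$. Given $(\tilde v,\lambda)$, let $\phi$ be the solution of Lemma 4.3 in $B_1$ with data $g_\lambda$. Put
$$v=\phi-\phi(0),\qquad d_i=\max_jv(\rho a_j)-v(\rho a_i)\ge0.$$
Borrowing a device of Nash [13], we consider the map
$$(\tilde v,\lambda)\mapsto\Big(\rho+v^+,\ \Big(\frac{\lambda_i+d_i}{1+\sum_jd_j}\Big)_i\Big).$$
It is a continuous self-map of a compact convex set, so it has a fixed point. At this point $\tilde v=\rho+v^+$ and $d_i=\lambda_i\sum_jd_j$. Lemmas 4.1 and 4.2 apply for $R\in[\rho,1]$.

*Step 2: the upper bound.* Let $|x|=r_0$, and let $y$ maximize $g_\lambda(y)-|x-y|$ on the unit sphere. Then $g_\lambda(y)\ge b/k-2r_0>0$. So $|y-a_j|\le\eta$ for some $j$ with $\lambda_j>0$. Lemma 4.1 with $R=1$, applied at $x$ and at $0$, gives
$$v(x)\le1-|x-y|+C\sqrt\kappa\le a_j\cdot x+C\eta r_0.$$
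By (4.3),
$$\frac{v(r\sigma)}r\le\max_{j:\,\lambda_j>0}a_j\cdot\sigma+C\eta\quad\text{for }\rho\le r\le r_0,\ |\sigma|=1.\tag{4.7}$$

*Step 3: the lower bound.* Lemma 4.1 with $R=\rho$ and $x=0$ gives a unit vector $\sigma$ with $v(\rho\sigma)\ge(1-C\eta)\rho$. By (4.7), $\sigma$ is within $C\sqrt\eta$ of some $a_j$. Hence $\max_jv(\rho a_j)\ge(1-C\sqrt\eta)\rho$.

Let $i$ attain this maximum, so that $d_i=0$. If $\lambda_i=0$, then (4.7) gives $1-C\sqrt\eta\le\max_{j\ne i}a_j\cdot a_i$, which is false for small $\eta$. So $\lambda_i>0$, and therefore all the $d_j$ vanish. By (4.3),
$$v(Ra_j)\ge(1-C\sqrt\eta)R\quad\text{for all }j\text{ and all }R\in[\rho,r_0].$$
For $\rho\le|x|\le r_1:=\eta^{1/4}r_0$, apply Lemma 4.1 with $R=\eta^{-1/4}|x|$. It gives
$$v(x)\ge R-|x-Ra_j|-C\sqrt\eta\,R\ge a_j\cdot x-C\eta^{1/4}|x|.$$
Together with (4.7), this shows that $|v-h_{A_0}|\le C\eta^{1/4}|x|$ for $\rho\le|x|\le r_1$.

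*Step 4: the limit.* Let $\rho\to0$ along a sequence. The functions $v$ converge uniformly to a limit satisfying the same estimate in $B_{r_1}$. For small $\eta$ this limit is comparable to $|x|$. The coefficients $\tilde v$ converge to it as well, so by elliptic estimates it solves (4.1) in $B_{r_1}^*$. Theorem 1.3 provides its set $A$, and $|h_A-h_{A_0}|\le C\eta^{1/4}$ on the sphere. $\square$

*Proof of (ii).* *Step 1: regular solutions in an ellipsoid.* Let
$$g=\tfrac14\big(|\xi|^2+\epsilon^2|y|^2-1\big),\qquad\Omega=\{g<0\}.$$
We shall choose $\epsilon=\epsilon(N,q)<1$ first, and then $\kappa$ small. Let $0<\rho<1$.

Every point of $\Omega$ is within distance $1$ of $\partial\Omega$, so the solution of Lemma 4.3 satisfies $-3\le\phi\le0$. Apply Schauder's theorem to the map $\tilde v\mapsto\rho+\phi-\min\phi$, on the $O(k)\times O(N-k)$-invariant $3$-Lipschitz functions with values in $[\rho,4]$. We obtain an invariant solution $v$ of (4.1) in $\Omega$ with
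$$\min v=\rho,\qquad v\le4,\qquad|\nabla v|\le3.$$
On $\partial\Omega$ we have $\nabla v=\tau\nabla g$ with $1\le\tau\le6/\epsilon$, because $\phi\le g$ and $|\nabla g|\ge\epsilon/2$ there. In particular
$$\tfrac12\epsilon^2y_1\le\partial_{y_1}v\le3\epsilon y_1\quad\text{on }\partial\Omega\cap\{y_1\ge0\}.\tag{4.8}$$
We now carry this estimate into $\Omega$, uniformly in $\rho$.

*Step 2: a bounded weight for the linearized equation.* In Steps 2 and 3, $C$ depends only on $N$ and $q$. Put
$$\mu=\kappa v^{q-2},\qquad a=\mu v,\qquad z=|\nabla v|^2,\qquad Y=a|D^2v|,$$
$$\mathcal L=a\Delta+b\cdot\nabla,\qquad b=\big(q|\nabla v|^{q-2}-2\mu\big)\nabla v.$$
Differentiating (4.1) gives $\mathcal Lv_i+cv_i=0$, where
$$c=(q-1)\mu\Delta v-(q-2)\mu z/v,\qquad|c|\le C(Y+\mu)/v.$$
We also have
$$\mathcal Lv=1+(q-1)|\nabla v|^q-\mu z,\qquad\mathcal Lz=\frac{2Y^2}{\mu v}-2cz.$$

Let $\theta=\min\{1,\frac{q-2}2\}$, and define
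$$\Psi=v^\theta(1+\sqrt\kappa\,z),\qquad H=v^{\theta-1}\big(1+\sqrt\kappa\,Y^2/\mu\big).$$
For small $\kappa$ we have $0\le\Psi\le8$, $H\ge\frac14$ and $\mathcal Lv^\theta\ge\frac\theta2v^{\theta-1}$. Moreover
$$\mathcal L(v^\theta z)\ge v^{\theta-1}\big(2Y^2/\mu-C(Y+\mu)\big)\ge v^{\theta-1}\big(Y^2/\mu-C\mu\big).$$
Hence $\mathcal L\Psi\ge\frac\theta3H$.

Since $2\theta\le q-2$, Young's inequality gives
$$v^{-\theta}Y\le\kappa^{3/4}Y^2/\mu+\kappa^{-3/4}\mu v^{-2\theta}\le\kappa^{3/4}Y^2/\mu+C\kappa^{1/4}.$$
So $|c|\le C\kappa^{1/4}H$. Also
$$a|\nabla\Psi|^2\le Cv^{2\theta-1}(\mu+\kappa Y^2/\mu)\le C\sqrt\kappa\,H.$$
For small $\kappa$, the functions $w_\pm=e^{\pm\Psi}v_i$ therefore satisfy
$$\mathcal Lw_\pm\mp2a\nabla\Psi\cdot\nabla w_\pm=\pm\Gamma_\pm w_\pm,\qquad\Gamma_\pm:=\mathcal L\Psi\mp\big(c+a|\nabla\Psi|^2\big)\ge\tfrac\theta4H.\tag{4.9}$$

*Step 3: monotonicity and quadratic growth.* By symmetry $v_i=0$ on $\{x_i=0\}$, and $v_i>0$ on $\partial\Omega\cap\{x_i>0\}$. The maximum principle for $w_+$ in (4.9) gives $v_i>0$ in $\Omega\cap\{x_i>0\}$. In particular $v(0)=\rho$.

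Let $w=w_\pm$ and $0<K\le1$. Consider a point of $\Omega\cap\{x_i>0\}$ where $\nabla w=Ke_i$. There $\nabla v_i=e^{\mp\Psi}Ke_i\mp v_i\nabla\Psi$, so that
$$|\partial_iz|=2|\nabla v\cdot\nabla v_i|\le Cw(1+|\nabla\Psi|).$$
It follows that $|b_i|+a|\partial_i\Psi|\le CwH$. By (4.9),
$$\pm a\Delta w\ge\big(\tfrac\theta4-CK\big)wH>0\quad\text{if }K\le K_0(N,q).$$
Thus, for $K\le K_0$, the function $w_+-Kx_i$ has no interior maximum in $\Omega\cap\{x_i>0\}$, and $w_--Kx_i$ has no interior minimum there.

Take $x_i=y_1$ and fix $\epsilon$ with $3e^8\epsilon\le K_0$. By (4.8),
$$w_+\le K_0y_1,\qquad w_-\ge\tfrac12e^{-8}\epsilon^2y_1\quad\text{in }\Omega\cap\{y_1>0\}.$$
Hence $\partial_{y_1}v\asymp y_1$ there. By rotational symmetry,
$$v(\xi,y)-v(\xi,0)\asymp|y|^2,\tag{4.10}$$
with constants independent of $\rho$.

*Step 4: the limit.* For $\rho\le R\le1$, Lemma 4.1 at $x=0$ gives $\max_{\partial B_R}v\ge R-CR^{q/2}$. The function $v(\xi,0)$ is radial and nondecreasing. So (4.10) yields
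$$v(\xi,0)\ge|\xi|-C|\xi|^{q/2}-C|\xi|^2\quad\text{for }\rho\le|\xi|\le1.$$
Let $\rho\to0$ along a sequence. The limit is $3$-Lipschitz, vanishes at $0$, and satisfies this inequality and (4.10). Hence it is comparable to $|\xi|+|y|^2$ near the origin, and it solves (4.1) in a punctured ball.

By (4.10), its profile $h_A$ does not depend on $y$. Finally $|\xi|\le h_A(\xi,0)\le|\xi|$, so $h_A(x)=|\xi|$. $\square$
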